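# A Short Proof of Dynamic Self-Indexing in δ-Optimal Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamic compressed self-index replaces a text, locates patterns in it, and remains valid as the text is edited. Nishimoto and Tabei (2026) gave the first such index in δ-optimal space. Their proof uses a path decomposition of a grammar and imports results on grammar size, popped sequences, and longest common extensions. We give a short proof of the same space, query, and update bounds that imports no result about strings or grammars. It rests on two properties of a one-rule variant of restricted recompression, each proved by a short induction. First, the expected number of phrase boundaries decays geometrically. Second, the influence of the context on the parse of a substring advances by at most one boundary per round from each end. The space bound follows from these by double counting. The second property also limits the splits of a pattern, the steps of a string comparison, and the rules changed by an edit.

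## 1 Introduction

Genome collections, revision histories, and web archives consist mostly of repeated material, and they keep changing. A *compressed self-index* holds such a text in compressed form and answers *locate* queries, which ask for all positions of a pattern. A *dynamic* self-index also supports insertions and deletions, so an edit does not force a rebuild.

The benchmark for space is the *δ-optimal* bound of Kociumaka, Navarro, and Prezza [13]. For texts of length $n$, alphabet size $\sigma$, and substring complexity $\delta$, they showed that $\Theta(\delta\log\frac{n\log\sigma}{\delta\log n}\log n)$ bits are sufficient and, in the worst case, necessary. Static indexes attain this bound [12, 13]. The earlier dynamic grammar-based indexes either do not compress the text [8] or have a weaker space bound and spend logarithmic time per occurrence [15].

Nishimoto and Tabei [16] reached δ-optimal space with their *dynamic RR-index*, and theirs is the only proof of this result that we know. It takes the grammar size from [13], popped sequences from [7], longest common extension queries from [11], and the treatment of primary occurrences from [15]. Its grammar has long chains of unary rules, which are stored through a path decomposition with a hash table and an indexed list for each path. It also assumes a height bound and lets an update fail with small probability.

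**Our contributions.** We prove their theorem without these components.

**Theorem 1.** *There is a dynamic self-index that always answers correctly and has the following costs against an oblivious adversary.*

1. *It occupies $O(\delta\log\frac{n\log\sigma}{\delta\log n}\log n)$ bits in expectation.*
2. *It locates the $\mathsf{occ}$ occurrences of a length-$m$ pattern in expected time $O(m+\log m\log^2n+\mathsf{occ}\cdot\log n/\log\log n)$.*
3. *It inserts or deletes a length-$m'$ string in expected amortized time $O(m'\log^2n+\log^3n)$.*

Three choices make the proof short.

- **Strings serve as nonterminals.** Every round applies one rule to two neighboring strings. There are no unary rules, so there are no paths to decompose.
- **One lemma covers all local consistency.** The *frontier* of a substring records both how many boundaries its context can affect and how far from the ends they lie. Space, search, comparison, and update are all analyzed with it.
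- **The size bound is a double count.** We parse each distinct substring of a suitable length on its own and count its boundaries. This needs neither leftmost occurrences nor a sparsity bound inside intervals.

Much else is borrowed. The parsing is a variant of restricted recompression [13, 14], which refines Jeż's recompression [10]. Identifying symbols with their expansions and keeping random bits in each symbol follow [8]. The frontier reworks popped sequences [7, 9] and the sets of split positions in [2, 12]. Counting a symbol in the round in which it is merged follows [12, 13]. The grid search comes from [3, 15], the comparison procedure adapts those of [9, 11], and ancestor-path caching is due to [16]. We use the same range reporting structure as [16], as a black box.

**Organization.** Section 2 fixes notation, and Section 3 proves the two properties of the parsing. Sections 4, 5, and 6 prove the three parts of Theorem 1. Appendix A contains a routine summation, and Appendix B handles the random bits and one unlikely event.

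## 2 Preliminaries

**Basic notation.** The text $T$ has length $n\ge2$ over an integer alphabet of size $2\le\sigma=n^{O(1)}$. The *cuts* of a string $S$ are the integers $0,\dots,|S|$, where cut $i$ follows the $i$-th character. Cuts other than $0$ and $|S|$ are *inner*. The *fragment* between cuts $i$ and $j$ is $S(i..j]$. We write $\log x$ for $\max(1,\log_2x)$.

**Model of computation.** We use a word RAM with $\Theta(\log n)$-bit words, in which arithmetic and drawing a random word take constant time. As the word size is fixed, we fix an upper bound $N$ on the text length with $\log N=\Theta(\log n)$ at all times. The sequence of operations is chosen independently of our random bits.

**Substring complexity.** Let $d_t$ be the number of distinct length-$t$ substrings of the current text. Then $\delta=\max_t d_t/t$.

**Standard data structures.** We use balanced search trees, and linear-space hash tables with constant-time lookups and expected amortized constant-time updates [6]. We also use Blelloch's range reporting structure [1], with coordinates compared by order maintenance [5], as in [15, 16].

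**Lemma 2 ([1, 5]).** *A set of $M$ items, arranged in two lists, can be stored in $O(M)$ words with the following operations. An item can be inserted at given places in both lists, or deleted, in amortized $O(\log M)$ time. Given a contiguous range of each list, the $t$ items lying in both ranges can be reported in $O(\log M+t\log M/\log\log M)$ time.*

## 3 Restricted Recompression

### 3.1 Parsing with One Rule

Let $\ell_k=(32/31)^k$, and let $H=O(\log n)$ be the least integer with $\ell_H\ge4N^4$. For every string $X$ and every round $k\in\{1,\dots,H\}$, draw an independent *color* $c_k(X)$. It is $\mathsf{left}$, $\mathsf{right}$, or $\mathsf{run}$, with probabilities $1/4$, $1/4$, and $1/2$.

To parse a string $S$, let $B_0(S)$ be the set of all its cuts. The cuts in $B_k(S)$ divide $S$ into *level-$k$ phrases*. Round $k$ obtains $B_k(S)$ from $B_{k-1}(S)$ by applying the following rule to all inner cuts at once.

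> Erase the cut between neighboring phrases $X$ and $Y$ if $|X|,|Y|\le\ell_k$ and either $(c_k(X),c_k(Y))=(\mathsf{left},\mathsf{right})$, or $X=Y$ and $c_k(X)=\mathsf{run}$.

A *node* of $S$ is a fragment that is a phrase at some level. Its *label* is the string it spells, and it is *born* at the first such level. The *children* of a node born in round $k\ge1$ are the level-$(k-1)$ phrases inside it. They form either a $\mathsf{left}$–$\mathsf{right}$ pair or a run of equal strings. So a node with label $Z$ and $|Z|\ge2$ has a *rule*
$$Z\to XY^e,\qquad e\ge1,\qquad e=1\ \text{ or }\ X=Y.$$
The nodes form a forest of height at most $H$. A fragment of length $L\ge1$ contains fewer than $2L$ nodes.

**Observation 3.** *The label of a node determines its birth round and its entire subtree.*

*Proof.* Let $Z=S(i..j]$ be a level-$k$ phrase. The cuts $i$ and $j$ survive $k$ rounds. By induction on these rounds, each remaining cut between them has the same two neighboring phrases in $S$ as in $Z$ parsed alone, and hence the same fate. ∎

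Let $\beta_k(S)$ be the number of inner cuts in $B_k(S)$.

**Lemma 4.** *Every fixed string $S$ satisfies $\mathbb E[\beta_k(S)]\le4|S|/\ell_k$.*

*Proof.* The case $k=0$ is clear. For $k\ge1$, fix the colors of the earlier rounds. At most $2|S|/\ell_k$ remaining cuts touch a phrase longer than $\ell_k$. Every other remaining inner cut is erased with probability at least $1/16$. By induction,
$$\mathbb E[\beta_k]\le\frac{15}{16}\,\mathbb E[\beta_{k-1}]+\frac{|S|}{8\ell_k}\le\Big(\frac{120}{31}+\frac18\Big)\frac{|S|}{\ell_k}\le\frac{4|S|}{\ell_k}.\qquad∎$$

Call $S$ *complete* if $\beta_H(S)=0$, so that its nodes form a single tree. By Lemma 4, a fixed string of length at most $N$ is incomplete with probability at most $N^{-3}$. The algorithms below assume that texts and patterns are complete. Appendix B handles the exception by brute force.

### 3.2 The Frontier of a String

For a nonempty string $W$, we move two markers inward from $a_0=0$ and $b_0=|W|$. Let $I_k$ be the set of cuts strictly between $a_k$ and $b_k$. In round $k\ge1$, let $J_k=B_{k-1}(W)\cap I_{k-1}$, and move the markers as follows.

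- If $J_k\neq\emptyset$ and $\min J_k-a_{k-1}\le\ell_k$, then $a_k=\min J_k$. Otherwise $a_k=a_{k-1}$.
- If $J_k\neq\emptyset$ and $b_{k-1}-\max J_k\le\ell_k$, then $b_k=\max J_k$. Otherwise $b_k=b_{k-1}$.

The *frontier* of $W$ is $F(W)=\{a_k,b_k:0\le k\le H\}$. It has at most $2H+2$ cuts. Summing the moves gives
$$a_k<31\ell_{k+1}\qquad\text{and}\qquad|W|-b_k<31\ell_{k+1}.\tag{1}$$

**Lemma 5 (frontier lemma).** *Fix an occurrence of $W$ in a string $S$, and renumber the cuts of $S$ so that the occurrence extends from $0$ to $|W|$. Then (i) holds for $k\ge0$, and (ii) and (iii) hold for $k\ge1$.*

- *(i) $B_k(S)\cap I_k=B_k(W)\cap I_k$.*
- *(ii) Every cut of $B_{k-1}(S)$ in $[0,|W|]\setminus I_k$ belongs to $F(W)$.*
- *(iii) If the first positive cut of $B_{k-1}(S)$ is less than $|W|$ and is erased in round $k$, then it belongs to $F(W)$.*

*Proof.* We use induction on $k$. For $k=0$, (i) is trivial. For $k\ge1$, the induction hypothesis gives $B_{k-1}(S)\cap I_{k-1}=J_k$.

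(i) Let $g\in J_k\cap I_k$. Suppose that $g=\min J_k$. The left marker did not move to $g$, so $g-a_{k-1}>\ell_k$. The phrase ending at $g$ is therefore longer than $\ell_k$ in both strings, and $g$ survives in both. The case $g=\max J_k$ is symmetric. Any other $g$ has its predecessor and successor in $J_k$. It then has the same neighboring phrases in both strings, and the same fate.

(ii) A cut of $J_k$ outside $I_k$ is $a_k$ or $b_k$. A cut outside $I_{k-1}$ is $0$ or $|W|$ if $k=1$. If $k>1$, it also lies in $B_{k-2}(S)$, and the induction hypothesis applies.

(iii) If this cut were in $I_k$, it would be $\min J_k$ and would survive, as shown in (i). So (ii) applies. ∎

Given occurrences of $W$ in $S$ and $S'$, call a node of $S$ *shared* if it lies inside the first occurrence and the corresponding fragment of the second is a node of $S'$.

**Lemma 6.** *All but $O(H)$ nodes of $S$ that overlap the occurrence of $W$ are shared.*

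*Proof.* Single characters are shared. By Lemma 5(i), applied to both occurrences, so is every node born in round $k$ with both ends in $I_k$. Of the nodes born in round $k\ge1$, at most four contain one of the characters at positions $1$, $a_k+1$, $b_k$, and $|W|$ of the occurrence. Every remaining overlapping node born in round $k$ lies within $[0,a_k]$ or $[b_k,|W|]$. By Lemma 5(ii), the cut after its first child belongs to $F(W)$. A cut is erased only once, so different nodes give different cuts. At most $4H+|F(W)|$ overlapping nodes are therefore not shared. ∎

## 4 The Dynamic Index

### 4.1 DAG Representation of the Derivation Tree

Let $\mathcal V$ be the set of labels of nodes of $T$, and let $M=|\mathcal V|<2n$. For each $Z\in\mathcal V$ we keep a *record* of $O(1)$ words. It holds $|Z|$, the birth round, the $H$ colors of $Z$, and either a character or the rule of $Z$ (two pointers and an exponent).

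A hash table maps characters and rules to records. Whenever an algorithm forms a phrase, it looks the phrase up and, if it is absent, creates a record with fresh colors. By Observation 3, equal strings have the same record.

Each record also has a doubly linked list of its *parents*, the records whose rules mention it. These lists have at most $2M$ cells in total. A *descent* from the root to a given character takes $O(H)$ time.

### 4.2 Point Representation of Rules

A record $Z\to XY^e$ has *left key* $\mathsf{reverse}(X)$ and *right key* $Y^e$. We keep these records in two lists, sorted lexicographically by the two keys with ties in any order. Each list has a balanced search tree, and the two lists are stored in the structure of Lemma 2. The keys are a reversed prefix and a suffix of $Z$, so we need not store them and can compare them as follows.

**Lemma 7.** *Given the records of complete strings $S$ and $S'$ and a suffix of each, we can compare the suffixes lexicographically in $O(H)$ time. The comparison also tells whether one is a prefix of the other. The same holds for reversed prefixes.*

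*Proof.* For each suffix we keep a stack of nodes that tile its unread part, with the leftmost node on top. An entry consists of a record and a multiplicity, and stands for consecutive equal siblings. Initially the stack holds the maximal nodes inside the suffix. One descent finds them as $O(H)$ entries. While both stacks are nonempty, we inspect the two top entries.

- If they have the same record, remove the smaller multiplicity from both.
- If they are different characters, stop.
- Otherwise, *split* the longer top node (either one in a tie), replacing it by its children.

The mismatch, or the first stack to become empty, gives the answer. A removal deletes at least one entry and a split adds at most two, so it suffices to bound the number of splits.

Let $W$ be the longest common prefix of the suffixes. A node that is split either lies inside $W$ or contains the character after $W$. At most $2H$ nodes are of the second kind. By Lemma 6, it remains to show that no shared node is split.

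Suppose that $v$ is the first shared node to be split, on either side, and let $v'$ be its counterpart. The top node of the other stack starts where $v'$ does, is no longer than $v'$, and has a different label. It is therefore a proper descendant of $v'$. Since $v'$ lies inside its suffix, that descendant can have reached the stack only through an earlier split of $v'$. This contradicts the choice of $v$.

Reversed prefixes are handled symmetrically. ∎

### 4.3 Space Complexity

The index takes $O(M+H)$ words, including a table of the values $\lfloor\ell_k\rfloor$ and one more field per record, added in Section 5.4.

**Theorem 8.** $\mathbb E[M]+H=O(\delta\log\frac{n\log\sigma}{\delta\log n})$.

*Proof.* Obtain $\hat T$ by padding $T$ on both sides with $\lceil256\ell_H\rceil$ copies of one character. Let $A_k$ be the set of strings of length at most $\ell_k$ that occur inside $T$ as level-$(k-1)$ phrases of $\hat T$.

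In expectation $T$ has $O(1)$ level-$H$ phrases, and every other string of $\mathcal V$ labels a child of a node of $T$. The children of a node have at most two labels. By Lemma 6, all but $O(H)$ nodes of $T$ are nodes of $\hat T$. If such a node is born in round $k$, the labels of its children lie in $A_k$. Hence
$$\mathbb E[M]\le O(H)+\sum_{k=1}^H\mathbb E|A_k|.$$

Fix $k$, and let $t$ be the power of two with $128\ell_k\le t<256\ell_k$. We count the pairs $(W,j)$ in which $W$ is a length-$t$ substring of $\hat T$ and $j$ is an inner cut in $B_{k-1}(W)$. There are at most $d_t+2t$ distinct strings $W$, and they do not depend on the colors. By Lemma 4, each has $O(1)$ such cuts in expectation. So the expected number of pairs is $O(d_t+t)$.

Now take $X\in A_k$ and one of its occurrences inside $T$ as a level-$(k-1)$ phrase of $\hat T$. For each integer $j\in(t/4,3t/4]$, let $W$ be the length-$t$ window of $\hat T$ in which this occurrence ends at cut $j$. By (1), both $j-|X|$ and $j$ lie in the set $I_{k-1}$ of $W$. By Lemma 5(i), $X$ is the level-$(k-1)$ phrase of $W$ that ends at $j$. Thus $X$ yields $t/2$ pairs, and each of these pairs determines $X$. It follows that $\mathbb E|A_k|=O(1+d_t/t)$.

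Each power of two serves as $t$ for $O(1)$ rounds, so
$$\mathbb E[M]+H=O\Big(\log n+\sum_{t=1,2,4,\dots}d_t/t\Big).\tag{2}$$
Appendix A shows that this is the claimed bound. ∎

## 5 Locate Query Algorithm

Let $P$ be a pattern of length $m\le n$; a longer pattern has no occurrence. If $m=1$, we look up its record and list the nodes with that label by Lemma 10 below. For $m\ge2$ there are four steps.

### 5.1 Step (i): Computing the Frontier

We parse $P$ until one phrase remains, computing $F(P)$ along the way. New records go into a temporary hash table that is discarded after the query.

Round $k$ takes expected $O(\beta_{k-1}(P))$ time, so by Lemma 4 this step takes expected $O(m)$ time. The expected number of rounds is at most $\sum_k\min(1,4m/\ell_k)=O(\log m)$. The markers do not move after the last of these rounds, so $\mathbb E|F(P)|=O(\log m)$.

### 5.2 Step (ii): Computing the Rectangles

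For each inner cut $g\in F(P)$ we find two ranges. The first holds the records whose left key starts with $\mathsf{reverse}(P(0..g])$. The second holds those whose right key starts with $P(g..m]$. Four searches in the balanced trees suffice, and by Lemma 7 they take $O(\log^2n)$ time.

### 5.3 Step (iii): Range Reporting

For each such $g$, Lemma 2 reports the records lying in both ranges. These are the records $Z\to XY^e$ for which $P(0..g]$ is a suffix of $X$ and $P(g..m]$ is a prefix of $Y^e$.

### 5.4 Step (iv): Converting Records to Occurrences

Let $Z\to XY^e$ be reported for $g$. For every node $v$ of $T$ labeled $Z$, starting at cut $q$, and every integer $j\ge0$ with $m-g\le(e-j)|Y|$, we output the position
$$q+|X|+j|Y|-g+1.$$

**Lemma 9.** *The output consists of the occurrences of $P$, each exactly once.*

*Proof.* Number the children of $v$ from $0$ to $e$. For an output triple $(v,j,g)$ we have $j<e$. So child $j$ is labeled $X$ and is followed inside $v$ by $Y^{e-j}$. Hence $P$ occurs at the output position, with exactly its first $g$ characters in child $j$. The node $v$ is the lowest one containing this occurrence, so the occurrence determines the triple.

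Conversely, take an occurrence of $P$, and let $v$ be the lowest node containing it. Let $v$ be born in round $k$, and let the occurrence start with $g$ characters in child $j$. Then $g<m$. The end of this child is the first cut of $B_{k-1}(T)$ after the start of the occurrence, and it is erased in round $k$. By Lemma 5(iii), $g\in F(P)$. The label of $v$ is therefore reported for $g$, and $(v,j,g)$ is output. ∎

To list the nodes with a given label, we use the ancestor-path caching of [16]. A *link* of a record $X$ is a pair $(Z,o)$ such that $Z$ has a child $X$ at offset $o$. Every record except $T$ has a link. The parent list lets us enumerate links in constant time each, and test in constant time whether there is exactly one.

Let $b=\lceil\log\log N\rceil$. From a record $X$, follow links for as long as the current record has exactly one, but for at most $b$ steps. We store the record reached and the sum of the offsets as the *jump* of $X$.

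**Lemma 10.** *The starting cuts of the $t$ nodes with a given label can be listed in $O(t\log n/\log\log n)$ time.*

*Proof.* These nodes correspond bijectively to the chains of links from the label to $T$. Each chain has at most $H$ links, and its offsets sum to the starting cut. We explore the chains depth first, taking the jump at a record with exactly one link and trying all links otherwise.

The search tree has $t$ leaves, so it has $O(t)$ branching vertices and $O(t)$ edges leaving them. A jump over fewer than $b$ links ends at a branching vertex or a leaf, so there are $O(t)$ such jumps. Each of the $t$ chains contains at most $H/b$ other jumps. ∎

### 5.5 Complexity Analysis

**Theorem 11.** *A locate query takes expected $O(m+\log m\log^2n+\mathsf{occ}\cdot\log n/\log\log n)$ time.*

*Proof.* Step (i) costs $O(m)$ in expectation. Apart from reporting, Steps (ii) and (iii) cost $O(\log^2n)$ for each of the expected $O(\log m)$ cuts. Every reported record labels a node, and every listed node produces an output with $j=0$. By Lemma 9, at most $\mathsf{occ}$ records are reported and at most $\mathsf{occ}$ nodes are listed. Lemmas 2 and 10 give the last term. ∎

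## 6 Update Operations

We treat insertion and deletion together. Let $T'=T(0..p]\cdot Q\cdot T(q..n]$ with $p\le q$, and let $m'=|Q|+q-p$.

**Phase 1: parsing the new text.** Set $p_0=p$ and $q_0=q$. For $k\ge1$, let $p_k$ be the last cut of $B_k(T)$ strictly before $p_{k-1}$, or $0$ if there is none. Symmetrically, let $q_k$ be the first cut of $B_k(T)$ strictly after $q_{k-1}$, or $n$ if there is none. We compute lists $C_k$ of records with the following invariant.

> The level-$k$ phrases of $T'$ are those of $T$ in $T(0..p_k]$, then $C_k$, then those of $T$ in $T(q_k..n]$.

The list $C_0$ consists of the characters of $Q$. For $k\ge1$, the level-$(k-1)$ phrases in $T(p_k..p_{k-1}]$ lie within one level-$k$ phrase of $T$. One descent finds $p_k$ and gives these phrases as at most two records with multiplicities. The same holds for $T(q_{k-1}..q_k]$. We attach these two pieces to the ends of $C_{k-1}$ and apply round $k$ to the resulting list, adding up multiplicities within runs. The result is $C_k$.

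To check the invariant, consider a remaining inner cut of $T$ that is at most $p_k$. It lies strictly before $p_{k-1}$, so it has the same neighboring phrases in $T'$ as in $T$, and the same fate. In particular, $p_k$ survives. The right side is symmetric, and every cut in between has both of its neighboring phrases in the list.

Each attached piece ends up within a single phrase, so $|C_k|\le|C_{k-1}|+2$. The phase therefore takes expected amortized $O(H(m'+H))$ time. Since $T$ is complete, $p_H=0$ and $q_H=n$, and $C_H$ holds the record of $T'$.

**Phase 2: inserting new records.** We process the new records in order of creation. For each one that has a rule, we add it to the parent lists of its children, find its places in the two sorted lists by Lemma 7, and insert it there. This takes amortized $O(\log^2n)$ time per record.

**Phase 3: removing obsolete records.** Starting from the old root, we repeatedly take a record other than $T'$ that has no parent and delete it from all structures. Every old record descends from $T$ and every new one from $T'$, so exactly the labels of nodes of $T'$ remain. This takes expected amortized $O(\log n)$ time per deleted record.

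**Maintaining the jumps.** Inserting or deleting a record $Z$ changes only the links of its children. Thus only records at most $b$ steps below $Z$ can have a different jump. A record has at most two distinct children, so we can visit all of these records in $O(2^b)=O(\log n)$ steps. We recompute each of their jumps in $O(b)$ time. A new record initially has no link, so its own jump is trivial.

**Theorem 12.** *An insertion or deletion takes expected amortized $O(m'\log^2n+\log^3n)$ time.*

*Proof.* Apply Lemma 6 to the retained prefix and to the retained suffix. All but $O(H)$ nodes of $T'$ that overlap them are shared with $T$, so their labels already have records. The other nodes of $T'$ lie inside $Q$, and there are at most $2|Q|$ of them. Hence $O(m'+H)$ records are created. Exchanging $T$ and $T'$ shows that $O(m'+H)$ records are deleted. Each costs $O(\log^2n)$, and the total also covers Phase 1. ∎

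Theorems 8, 11, and 12, together with the appendices, prove Theorem 1.

## A Details of the Space Bound

Bounding compressed size through the counts $d_t$ goes back to [4]. We evaluate (2) as in [12, 13].

Suppose that $\delta<\sqrt n$. The sum has $O(\log n)$ nonzero terms, each at most $\delta$, so (2) is $O(\delta\log n)$. This suffices because $\log\frac{n\log\sigma}{\delta\log n}=\Omega(\log n)$.

Suppose that $\delta\ge\sqrt n$. Then $\log n=O(\delta)$, and we divide the sum into three parts.

- The terms with $t\le\log_\sigma\delta$ have $d_t\le\sigma^t\le\delta$, so they sum to at most $2\delta$.
- The terms with $t\ge n/\delta$ have $d_t\le n$, so they sum to at most $2\delta$.
- At most $1+\log\frac{n\log\sigma}{\delta\log\delta}$ terms remain, each at most $\delta$.

Since $\log\delta\ge\frac12\log n$, the total is $O(\delta\log\frac{n\log\sigma}{\delta\log n})$.

## B Details of the Randomization

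**Forgetting colors.** The analysis treats the colors as one random function $c$, whereas the index retains only the colors of strings in $\mathcal V$. This is equivalent to retaining all of $c$ and, after each operation, redrawing the colors of all strings outside $\mathcal V$.

Parsing $T$ reads only colors of strings in $\mathcal V$. Conditioned on $\mathcal V$ and on those colors, all other colors are therefore still independent and have their original distribution. Redrawing them leaves the distribution of $c$ unchanged. Since the operations are fixed in advance, Lemma 4 applies at every operation.

**Incomplete strings.** While $T$ is incomplete, we keep only the records, their hash table, and the list of level-$H$ phrases. Theorem 8 covers this case.

If an operation meets an incomplete $T$, $T'$, or $P$, we decompress $T$ and proceed by brute force. A query tests every position. An update parses $T'$ from scratch, reusing the colors of all existing records, and discards the unused records. If $T'$ is complete, the update then builds the remaining structures by treating every record as new in Phase 2. The same procedure constructs the initial index in expected $O(n\log^2n)$ time.

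Brute force takes expected $O(N^2)$ time and is needed with probability at most $2N^{-3}$ per operation. It therefore adds $O(1)$ to each expected running time, and no operation fails.
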